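# A Koszulity criterion for pluriassociative constructions over any operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo proved that the pluriassociative operads, built from the associative operad and a finite chain, are Koszul. We replace the associative operad by any operad $P$, and the chain by any semigroup or cocommutative bialgebra. The resulting operads are all Koszul if and only if the derivative $\partial P$ is a Koszul twisted algebra. This condition is stable under Hadamard product with $\mathrm{Perm}$ and $\mathrm{ComTrias}$. We also complete Giraudo's operadic butterfly, find quadratic Gröbner bases for all iterated disuccessors of $\mathrm{Lie}$, and prove that Foissy's generalized dendriform operads are always Koszul.

## 1. Introduction

### The construction

We work over a field $k$. Operads are indexed by finite sets and satisfy $P(\emptyset)=0$ and $P(\{i\})=k$. They carry a weight grading that is positive in arities at least $2$. A *binary* operad is generated by a finite-dimensional $P(2)$, and its weight is the arity minus one. We regard a nonsymmetric operad as a symmetric one whose operations come with a linear order on their inputs.

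Let $H$ be a cocommutative bialgebra, not necessarily unital or counital. Let $H^+=ke\oplus H$, where $e$ is a new grouplike unit. The spaces $P(I)\otimes (H^+)^{\otimes I}$ form an operad, a semidirect product as in [SW]:
$$\Big(p\otimes\bigotimes_{j\in I}h_j\Big)\circ_i(q\otimes g)=(p\circ_i q)\otimes\bigotimes_{j\ne i}h_j\otimes \Delta^J(h_i)\,g .$$
Here $q\in P(J)$, $g\in(H^+)^{\otimes J}$, and $\Delta^J$ is the iterated coproduct. If $P$ is nonsymmetric, the order on $J$ distributes the factors of $\Delta^J(h_i)$, so cocommutativity is unnecessary.

Call an input *marked* if its label is $e$. We study the two suboperads
$$\mathrm{Di}_H(P)(I)=\bigoplus_{i\in I}P(I)\otimes H^{\otimes (I\setminus i)},\qquad \mathrm{Tri}_H(P)(I)=\bigoplus_{\emptyset\ne A\subseteq I}P(I)\otimes H^{\otimes (I\setminus A)} .$$
For a semigroup algebra $H=kS$, with $\Delta s=s\otimes s$, we write $\mathrm{Di}_S$ and $\mathrm{Tri}_S$. Two cases are familiar.

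- For the chain $[\gamma]=(\{1,\dots,\gamma\},\max)$, the operads $\mathrm{Di}_{[\gamma]}(\mathrm{As})$ and $\mathrm{Tri}_{[\gamma]}(\mathrm{As})$ are Giraudo's $\mathrm{Dias}_\gamma$ and $\mathrm{Trias}_\gamma$. His letter $0$ is our $e$.
- For $H=k$ we get the Hadamard products $\mathrm{Perm}\otimes P$ and $\mathrm{ComTrias}\otimes P$. For binary quadratic $P$, their Koszul duals are the disuccessor $\mathrm{DSu}(P^!)$ and the trisuccessor of $P^!$ [V, BBGN].

The *derivative* $\partial P(I)=P(I\sqcup\{*\})$ is a twisted associative algebra under $xy=x\circ_* y$.

### Previous results

Giraudo [G] gave a quadratic presentation and a PBW basis of $\mathrm{Dias}_\gamma$, and deduced that it is Koszul. He stated the analogous results for $\mathrm{Trias}_\gamma$. He left the study of the operads $\mathrm{Zin}_\gamma$, $\mathrm{Leib}_\gamma$, $\mathrm{Com}_\gamma$, $\mathrm{Lie}_\gamma$ of his butterfly diagram for future work.

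The dual of $\mathrm{Dias}_\gamma$ is a dendriform family operad. Free objects for these and related families are constructed in [ZGM, MZ, F1, F2]. Foissy [F1] attached a dendriform operad to every extended diassociative semigroup, and proved that it is Koszul in the nondegenerate case.

For $H=k$, Vatne [Va] and Vallette [V] proved that the iterated disuccessors of $\mathrm{As}$ are Koszul, and Vallette also treated the iterated trisuccessors. Vallette showed that the disuccessor of a Koszul operad need not be Koszul. Madariaga [Ma] asked for Gröbner–Shirshov bases for $\mathrm{DSu}^n(\mathrm{Lie})$ and its dual. Zhang, Gao and Zhang [ZGZ] recently gave operadic bases of $\mathrm{DSu}^n(\mathrm{Lie})$ for $n\le2$.

Koszul twisted algebras occur in two related results. Méndez [Me] proved that the operad of rooted trees enriched in a monoid in species is Koszul exactly when the monoid is. Khoroshkin [K, Theorem 4.1] proved, in characteristic zero, that the associative enveloping functor of a Koszul operad $Q$ has the PBW property exactly when $\partial Q^!$ is Koszul.

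### New results

**Theorem A.** *For an operad $P$, the following are equivalent.*

1. *The twisted algebra $\partial P$ is Koszul.*
2. *$\mathrm{Di}_H(P)$ and $\mathrm{Tri}_H(P)$ are Koszul for every cocommutative bialgebra $H$.*
3. *$\mathrm{Di}_S(P)$ is Koszul for every finite semilattice $S$.*
4. *$\mathrm{Tri}_S(P)$ is Koszul for every finite semilattice $S$.*
5. *$\mathrm{Di}_S(P)$ is Koszul for at least one semigroup $S$ having an element $b\notin bS$.*

*Suppose these conditions hold. Then $P$ is Koszul. If $P$ is nonsymmetric, (2) holds for all bialgebras. If $P$ is binary, $f(t)=\sum\dim P(n)\,t^n/n!$ and $h=\dim H<\infty$, then*
$$\dim \mathrm{Di}_H(P)^!(n)=h^{n-1}(n-1)!\,[t^{n-1}]\,f'(-t)^{-n}.\tag{1.1}$$

Giraudo's Koszulity theorem is the case $P=\mathrm{As}$, $H=k[\gamma]$.

**Theorem B.** *Let $C$ be $\mathrm{Perm}$ or $\mathrm{ComTrias}$.*

1. *If $\partial P$ is Koszul, then so is $\partial(C\otimes P)$.*
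2. *If a binary operad $P$ has a quadratic Gröbner basis whose normal monomials are left combs, then so does $C\otimes P$.*

By part (1) and Khoroshkin's theorem, in characteristic zero every iterated di- or trisuccessor of a binary Koszul operad with the PBW property is again Koszul with that property. Part (2) solves Madariaga's problem, in the operadic form of [ZGZ], for all $n$ (Corollary 5.3).

**Theorem C.** *For every finite extended diassociative semigroup $\Omega$, the operad of $\Omega$-dendriform algebras has a quadratic Gröbner basis and is Koszul.*

## 2. Marked operads

We recall the bar complexes; see [LV, Fr, K].

For an operad $O$, the complex $B(O)(I)$ is a direct sum over rooted trees with leaf set $I$ in which every vertex has at least two inputs. Each vertex is decorated by an element of $O$ on its set of inputs and has homological degree one. The differential contracts internal edges.

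For a twisted algebra $R$ with $R(\emptyset)=k$, the complex $B(R)(I)$ is the sum of the spaces $R(I_1)\otimes\dots\otimes R(I_m)$, placed in degree $m$, over ordered partitions of $I$ into nonempty blocks. The differential multiplies adjacent factors. In particular, $B(R)(\emptyset)=k$.

A weight-graded complex is *diagonal* if its homology in weight $w$ lies in degree $w$, for every $w$. An operad or twisted algebra is *Koszul* if its bar complex is diagonal. It is then quadratic. In the binary case its bar homology has the same dimensions as its Koszul dual.

A *marking* of an operad $O$ is a decomposition
$$O(I)=\bigoplus_{\emptyset\ne A\subseteq I}O(I,A),$$
compatible with weights and relabelling, that satisfies the following rule. For $x\in O(I,A)$ and $y\in O(J,A')$, the composite $x\circ_i y$ lies in the component
$$(A\setminus i)\cup A'\quad\text{if }i\in A,\qquad\qquad A\quad\text{if }i\notin A.\tag{2.1}$$
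When only singletons $A$ occur, this is a rooted operad in Chapoton's sense [C].

The *root algebra* of $O$ is the subalgebra $R\subseteq\partial O$ given by
$$R(K)=\bigoplus_{X\subseteq K}R(K,X),\qquad R(K,X)=O(K\sqcup *,\,X\sqcup *).$$
Multiplication takes the union of the sets $X$. Hence $B(R)(K)=\bigoplus_X B(R)(K,X)$ as complexes.

**Theorem 2.1.** *A marked operad $O$ with Koszul root algebra $R$ is Koszul. For a totally ordered set $I$, there is an isomorphism of graded vector spaces*
$$H_*B(O)(I)\cong\bigoplus_{\tau,\,(X_j)}\ \bigotimes_{j\in I}H_*B(R)(K_j,X_j).\tag{2.2}$$
*Here $\tau$ runs over rooted trees with vertex set $I$, $K_j$ is the set of children of $j$, and $X_j$ runs over the subsets of $\{i\in K_j:i>j\}$.*

The enriched trees in (2.2) are in the spirit of [Me]. The use of minimal leaves in the proof comes from shuffle operads [H, DK].

*Proof.* Decompose each vertex decoration according to the marking. Then $B(O)(I)$ is a sum over *marked trees*, in which each vertex $v$ has a chosen nonempty set $A_v$ of inputs. Call these input edges *solid*, and the other input edges *dashed*. Leaves count as edges. We draw the output at the bottom, and write $L(\varepsilon)$ for the set of leaves at or above an edge $\varepsilon$.

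Define $r(\varepsilon)\in L(\varepsilon)$ recursively. For a leaf $i$, put $r(i)=i$. For the output $\varepsilon$ of a vertex $v$, put
$$r(\varepsilon)=\min_{\varepsilon'\in A_v}r(\varepsilon').$$
The unique solid input attaining this minimum is the *preferred* input of $v$. Set
$$\varphi=\sum_{\varepsilon\text{ dashed}}|L(\varepsilon)|^2,\qquad \psi=\sum_{\varepsilon\text{ solid, not preferred}}|L(\varepsilon)|^2 .$$

Contract an internal edge $\varepsilon$ whose upper vertex is $v$. By (2.1), the result lies in the summand of a single marked tree. There are three cases.

- *The edge $\varepsilon$ is dashed.* It disappears, and all inputs of $v$ become dashed. So $\varphi$ changes by $\sum_{\varepsilon'\in A_v}|L(\varepsilon')|^2-|L(\varepsilon)|^2$. This is negative, because the inputs of $v$ partition $L(\varepsilon)$ into at least two nonempty sets.
- *The edge $\varepsilon$ is solid but not preferred.* Every remaining edge keeps its solid or dashed type and its value of $r$. The preferred input $\varepsilon'$ of $v$ ceases to be preferred, and no other preference changes. So $\varphi$ is unchanged, and $\psi$ changes by $|L(\varepsilon')|^2-|L(\varepsilon)|^2<0$.
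- *The edge $\varepsilon$ is preferred.* Every remaining edge keeps its type, its value of $r$ and its preference. Both $\varphi$ and $\psi$ are unchanged.

The lexicographic order on $(\varphi,\psi)$ therefore defines a finite filtration of $B(O)(I)$. The associated graded differential contracts only preferred edges.

We now identify the associated graded complex. For $j\in I$, let $\pi_j$ be the set of vertices whose output has $r$-value $j$. These vertices form a possibly empty chain, joined by preferred edges and ending at the leaf $j$.

Suppose $i$ is not the $r$-value of the output of the whole tree. Then the lowest edge with $r$-value $i$ is a non-preferred input of a vertex in some $\pi_j$. Declare $i$ a child of $j$, and put $i$ in $X_j$ if that edge is solid. In the solid case $i>j$, by the definition of $r$. This gives a pair $(\tau,(X_j))$ as in the statement. Reading $\pi_j$ upwards also gives an ordered partition of $K_j$, with one block for each vertex.

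Conversely, start from such a pair and from ordered partitions of the sets $K_j$. For each $j$, form a solid chain ending at the leaf $j$, with one vertex for each block. Graft the chain of each $i\in K_j$ to the vertex of its block, by a solid edge exactly when $i\in X_j$. All elements of $X_j$ exceed $j$, so induction from the top shows that $r=j$ along the chain of $j$. The two constructions are therefore inverse.

A vertex of $\pi_j$ with block $K$ is decorated by $R(K,K\cap X_j)$, with the preferred input playing the role of $*$. Contracting a preferred edge multiplies two adjacent decorations in $R$ and preserves $(\tau,(X_j))$. Grouping the tensor factors by chains, with the Koszul sign rule, gives an isomorphism of complexes
$$\operatorname{gr}B(O)(I)\cong\bigoplus_{\tau,\,(X_j)}\ \bigotimes_{j\in I}B(R)(K_j,X_j).$$
The right side is diagonal by the Künneth formula. In each weight the spectral sequence is thus concentrated in one total degree, and it degenerates. ∎

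## 3. Proof of Theorem A

**(1) implies (2).** Mark $\mathrm{Tri}_H(P)$ by the set of inputs labelled $e$. Composition at a marked input changes no label. Therefore the root algebra satisfies
$$B(R)(K,X)=B(\partial P)(K)\otimes H^{\otimes(K\setminus X)}.$$
For $\mathrm{Di}_H(P)$ the same formula holds when $X=\emptyset$, and the other components vanish. Theorem 2.1 applies in both cases. The argument does not involve the coproduct, so it also covers arbitrary $H$ when $P$ is nonsymmetric. Taking $H=0$ in $\mathrm{Tri}_H(P)$ shows that $P$ is Koszul.

**Formula (1.1).** Let $u(t)$ be the exponential generating series of $H_*B(\partial P)$. Taking Euler characteristics gives
$$u(-t)=\sum_{m\ge0}(1-f'(t))^m=1/f'(t).$$
By (2.2), the exponential generating series $d$ of $\mathrm{Di}_H(P)^!$ satisfies $d=t\,u(hd)$. Lagrange inversion gives (1.1).

**(2) implies (3), (4) and (5).** These are special cases. For (5), take $S=(\mathbb Z_{>0},+)$ and $b=1$.

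**Each of (3), (4), (5) implies (1).** Let $O$ be $\mathrm{Di}_S(P)$ or $\mathrm{Tri}_S(P)$. Its bar complex is spanned by $P$-decorated trees whose input edges are labelled by $S\sqcup\{e\}$. Each vertex has exactly one input labelled $e$ in the first case, and at least one in the second.

For a leaf $j$, let $w_j$ be the product of the labels along the path from the output to $j$. The differential preserves the word $w=(w_j)$. So $B(O)$ is a direct sum of subcomplexes indexed by words.

Suppose that $b_1,\dots,b_m\in S$ satisfy $b_i\notin b_jS$ for $i\ne j$. In the case of $\mathrm{Tri}_S$, suppose also that they are distinct. On the leaf set $\{*,1,\dots,m\}$, take the word $w_*=e$, $w_j=b_j$. We claim that its summand is $B(\partial P)(\{1,\dots,m\})$.

If some vertex lay off the path to $*$, there would be such a vertex all of whose inputs are leaves. One of these leaves, $j$, has label $e$. Another, $i$, has some label $s$, and then $b_i=b_js$. If $s\in S$, this contradicts the first assumption. If $s=e$, which can happen only for $\mathrm{Tri}_S$, it contradicts distinctness.

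Thus all vertices lie on the path to $*$. Every label on this path is $e$, since their product is $e$. The leaf $j$ must then have label $b_j$. These trees, with their contractions, form exactly the bar complex of $\partial P$. This proves the claim.

Under (3) or (4), take for $S$ the nonempty subsets of $\{1,\dots,m\}$ under union, with $b_j=\{j\}$. Under (5), take all $b_j=b$. In each case $B(\partial P)(\{1,\dots,m\})$ is a direct summand of a diagonal complex, for every $m$. ∎

## 4. Presentations, duals and the butterfly

### The classical operads

The operads $\mathrm{Com}$, $\mathrm{Lie}$ and $\mathrm{As}$ satisfy condition (1).

- For $K\neq\emptyset$, the complex $B(\partial\mathrm{Com})(K)$ is the augmented chain complex of the barycentric subdivision of the boundary of the simplex on $K$, shifted by two. Its homology lies in degree $|K|$.
- The twisted algebra $\partial\mathrm{Lie}$ is free on $[x,*]$.
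- The complex $B(\partial\mathrm{As})$ splits according to the total word $u*v$. Each summand is the component of bidegree $(|u|,|v|)$ in the bar complex of a polynomial algebra in two variables, which is Koszul.

By (1.1), the duals of $\mathrm{Di}_H(\mathrm{Com})$, $\mathrm{Di}_H(\mathrm{Lie})$ and $\mathrm{Di}_H(\mathrm{As})$ have dimensions
$$(hn)^{n-1},\qquad h^{n-1}n!,\qquad h^{n-1}n!\,\mathrm{Cat}(n).$$

In contrast, in characteristic zero the self-dual Koszul operad $\mathrm{Pois}$ fails the PBW property [K]. Hence $\mathrm{Di}_S(\mathrm{Pois})$ is not Koszul whenever some $b\in S$ lies outside $bS$.

### Presentations

Koszul operads are quadratic, so it suffices to compute in arity three. In $\mathrm{Di}_S(\mathrm{As})$, let $\dashv_a$ and $\vdash_a$ be the words $(e,a)$ and $(a,e)$. The defining relations are
$$\begin{aligned}
x\vdash_a(y\dashv_b z)&=(x\vdash_a y)\dashv_b z,\\
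x\dashv_a(y\dashv_b z)&=(x\dashv_a y)\dashv_{ab}z, &\quad x\dashv_a(y\vdash_b z)&=(x\dashv_{ab}y)\dashv_a z,\\
(x\dashv_b y)\vdash_a z&=x\vdash_a(y\vdash_{ab}z), & (x\vdash_b y)\vdash_a z&=x\vdash_{ab}(y\vdash_a z).
\end{aligned}\tag{4.1}$$
In $\mathrm{Di}_S(\mathrm{Lie})$, let $[x,y]_a$ be the bracket with labels $(e,a)$. The defining relations are
$$[x,[y,z]_b]_a=[[x,y]_a,z]_{ab}-[[x,z]_{ab},y]_a .\tag{4.2}$$
In both cases the identities follow from the composition rule. They rewrite every monomial of arity three in terms of a basis, so they are complete. For $S=[\gamma]$, (4.1) is Giraudo's presentation.

### Family operads

Let $\Omega$ be a finite commutative semigroup. Let $H=k^\Omega$, with pointwise product and $(\Delta g)(\alpha,\beta)=g(\alpha\beta)$. Write $\delta_\alpha$ for its basis of point functions. Let $P$ be binary, with $\partial P$ Koszul.

The relations of the dual of a binary quadratic operad $O$ are obtained by pulling back linear forms on $O(3)$ to the three binary trees, with the standard signs. We have $\mathrm{Di}_H(P)=\mathrm{Di}_H(\mathrm{Com})\otimes P$. On each tree, evaluation is the tensor product of the two evaluations, and we put the signs in the second factor.

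Take the form on $\mathrm{Di}_H(\mathrm{Com})(3)$ that selects the marked input $x$ and evaluates the labels of $y,z$ at $\alpha,\beta$. On the trees $((x,y),z)$ and $((x,z),y)$ it selects the labels $\delta_\alpha$ for $y$ and $\delta_\beta$ for $z$. On $(x,(y,z))$ it selects the outer label $\delta_{\alpha\beta}$, together with inner labels $(e,\delta_\beta)$ or $(\delta_\alpha,e)$.

Thus the relations of $\mathrm{Di}_H(P)^!$ arise from those of $P^!$, for all choices of $x,\alpha,\beta$, by the substitutions
$$\begin{gathered}\mu(\nu(x,y),z)\mapsto\mu_\beta(\nu_\alpha(x,y),z),\qquad \mu(\nu(x,z),y)\mapsto\mu_\alpha(\nu_\beta(x,z),y),\\
\mu(x,\nu(y,z))\mapsto\mu_{\alpha\beta}\big(x,\ \nu_\beta(y,z)+\nu^{\rm op}_\alpha(z,y)\big).\end{gathered}$$
For $P=\mathrm{Lie}$ and $P=\mathrm{Com}$ we obtain, respectively,
$$(x\cdot_\alpha y)\cdot_\beta z=x\cdot_{\alpha\beta}(y\cdot_\beta z+z\cdot_\alpha y),\tag{4.3}$$
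$$(x\triangleleft_\alpha y)\triangleleft_\beta z-(x\triangleleft_\beta z)\triangleleft_\alpha y=x\triangleleft_{\alpha\beta}(y\triangleleft_\beta z-z\triangleleft_\alpha y).$$
Up to taking opposite products, these define Zinbiel and pre-Lie family algebras [MZ].

For $P=\mathrm{As}$, the same computation on the two planar trees allows $\Omega$ to be noncommutative. It gives the dendriform family relations of [ZGM]:
$$\begin{gathered}(x\prec_\alpha y)\prec_\beta z=x\prec_{\alpha\beta}(y\prec_\beta z+y\succ_\alpha z),\qquad (x\succ_\alpha y)\prec_\beta z=x\succ_\alpha(y\prec_\beta z),\\ x\succ_\alpha(y\succ_\beta z)=(x\prec_\beta y+x\succ_\alpha y)\succ_{\alpha\beta}z.\end{gathered}$$
For $\mathrm{Tri}_H(\mathrm{As})$, the generator $(e,e)$ adds a third term to each sum. The words with two or three marks give the remaining four tridendriform family relations. Theorem A therefore yields the following.

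**Corollary 4.1.** *The dendriform and tridendriform family operads of every finite semigroup are Koszul. So are the Zinbiel and pre-Lie family operads of every finite commutative semigroup.*

### Giraudo's butterfly

Take $\Omega=(\{1,\dots,\gamma\},\min)$. Sending $a$ to the indicator function of $\{\alpha\ge a\}$ is a bialgebra isomorphism $k[\gamma]\to k^\Omega$. Indeed, these functions form a basis, are grouplike, and multiply according to $\max$.

Relation (4.3) is now Giraudo's definition of $\mathrm{Zin}_\gamma$. Hence its dual is $\mathrm{Leib}_\gamma=\mathrm{Di}_{[\gamma]}(\mathrm{Lie})$, with presentation (4.2).

Let $C_\gamma$ be the operad with $C_\gamma(n)=k[\gamma]$ for $n\ge2$, trivial symmetric group actions, and composition $\max$. Giraudo's realization of $\mathrm{As}_\gamma$ is $C_\gamma\otimes\mathrm{As}$.

His $\mathrm{Com}_\gamma$ is the free product of $\gamma$ copies of $\mathrm{Com}$. The union of their quadratic Gröbner bases is a Gröbner basis, so $\mathrm{Com}_\gamma$ is Koszul. Its dual $\mathrm{Lie}_\gamma$ has $\gamma$ Lie brackets whose mixed composites vanish. The $\delta_\alpha$ are orthogonal idempotents, so $\mathrm{Lie}_\gamma=C_\gamma\otimes\mathrm{Lie}$.

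Taking the largest letter of a word is an operad morphism $\mathrm{Di}_{[\gamma]}(\mathrm{Com})\to C_\gamma$. Tensoring it with the commutator morphism $\mathrm{Lie}\to\mathrm{As}$ gives a commutative square
$$\begin{array}{ccc}\mathrm{Leib}_\gamma&\longrightarrow&\mathrm{Dias}_\gamma\\ \downarrow&&\downarrow\\ \mathrm{Lie}_\gamma&\longrightarrow&\mathrm{As}_\gamma.\end{array}$$

**Corollary 4.2.** *This square and its Koszul dual supply all the arrows of the butterfly proposed in [G]. The operads $\mathrm{Leib}_\gamma$, $\mathrm{Zin}_\gamma$, $\mathrm{Lie}_\gamma$ and $\mathrm{Com}_\gamma$ are Koszul, and*
$$\dim\mathrm{Leib}_\gamma(n)=\dim\mathrm{Zin}_\gamma(n)=\gamma^{n-1}n!.$$

## 5. Proof of Theorem B

Put $F=\partial C$. A basis of $F(J)$ consists of the nonempty subsets of $J\sqcup\{*\}$ if $C=\mathrm{ComTrias}$, and of the singletons if $C=\mathrm{Perm}$. Call a basis element *open* if it contains $*$, and *closed* otherwise. Then $xy=(x\setminus *)\cup y$ if $x$ is open, and $xy=x$ if $x$ is closed.

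Let $J_1,\dots,J_m$ be disjoint nonempty sets. Let $E(J_1,\dots,J_m)$ be the subcomplex of $B(F)$ supported on the ordered partitions obtained by merging consecutive blocks of $(J_1,\dots,J_m)$.

**Lemma 5.1.** *The homology of $E(J_1,\dots,J_m)$ is concentrated in degree $m$.*

*Proof.* We use Priddy's filtration argument [P]. Choose a singleton $c_i\subseteq J_i$ for each $i$. Consider sequences of basis elements $x_i\in F(J_i)$. Call the gap between $i$ and $i+1$ *good* if $x_i$ is open or $x_{i+1}=c_{i+1}$, and *bad* otherwise.

A sequence with only good gaps is either entirely open, or consists of open elements, then one closed element, then the elements $c_i$. It follows that:

$(\dagger)$ Multiplication is a bijection from sequences $(x_a,\dots,x_b)$ with only good gaps to the basis of $F(J_a\cup\dots\cup J_b)$.

Indeed, an open set $A$ comes from $x_i=(A\cap J_i)\cup *$. For a closed set $A$, let $J_l$ be the last block meeting $A$. Use the same formula for $i<l$, take $x_l=A\cap J_l$, and take $x_i=c_i$ for $i>l$.

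By $(\dagger)$, the complex $E$ has a basis of pairs consisting of a sequence $(x_1,\dots,x_m)$ and a set $D$ of gaps containing all its bad gaps. The set $D$ records the bars, and the degree is $|D|+1$.

Removing a bar at a good gap leaves the sequence unchanged. Removing a bar at a bad gap replaces the segment to its right by the elements $c_i$. This strictly decreases $\#\{i:x_i\ne c_i\}$.

Filter by that number. For each sequence, the associated graded complex is a shifted augmented chain complex of the simplex on its good gaps. It is acyclic unless all gaps are bad, in which case it is $k$ in degree $m$. ∎

**Lemma 5.2.** *If $R$ is a Koszul twisted algebra, then so is the Hadamard product $F\otimes R$, with the weight grading of $R$.*

*Proof.* Let $M\to R$ be the cobar–bar resolution. The twisted algebra $M$ is free on $V$, the desuspension of the reduced bar complex of $R$. Its differential is $d_1+d_2$, where $d_1$ comes from $V$ and $d_2$ splits one generator into two.

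The map $F\otimes M\to F\otimes R$ is a quasi-isomorphism. Filtering by bar length shows that the induced map of bar complexes is also one. Listing in order all the generators from $V$ that occur in a bar word gives
$$B(F\otimes M)(I)=\bigoplus_{(J_1,\dots,J_m)}V(J_1)\otimes\dots\otimes V(J_m)\otimes E(J_1,\dots,J_m),$$
where the sum is over ordered partitions of $I$.

The differential $d_2$ raises $m$. Both $d_1$ and the bar differential preserve $(J_1,\dots,J_m)$. For the finite filtration by $m$, the associated graded is therefore the displayed sum of tensor products of complexes.

Since $R$ is Koszul, the homology of $V(J_i)$ in weight $w_i$ lies in degree $w_i-1$. By Lemma 5.1, the total degree is $\sum(w_i-1)+m=\sum w_i$, which is the total weight. ∎

Since $\partial(C\otimes P)=F\otimes\partial P$, Lemma 5.2 proves **Theorem B(1)**.

### Gröbner bases

An *admissible order* is a total order on the tree monomials of each arity that is strictly compatible with composition. Its reverse is also admissible. We use the following facts from [H, DK], for shuffle and for nonsymmetric operads.

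- The path-lexicographic order is admissible.
- An operad with a quadratic Gröbner basis is Koszul.
- Its dual then has a quadratic Gröbner basis for the reverse order. The leading monomials of that basis are the normal quadratic monomials of the original operad.

A *left comb* is a shuffle tree all of whose vertices lie on the path to the leaf $1$.

**Proof of Theorem B(2).** The shuffle generators of $C$ are $\dashv\,=\{1\}$ and $\vdash\,=\{2\}$, together with $\perp\,=\{1,2\}$ for $\mathrm{ComTrias}$. A monomial in the generators $C(2)\otimes P(2)$ is a pair $(p,c)$. Here $p$ is a monomial for $P$, and $c$ labels its vertices by generators of $C$.

Order these pairs first by $p$. For equal $p$, let the pair with more labels $\vdash$ be smaller. Break remaining ties path-lexicographically. This order is admissible, because the number of labels $\vdash$ is additive under composition.

Let $N$ consist of the pairs in which $p$ is normal and every vertex directly above a vertex labelled $\vdash$ is also labelled $\vdash$. Membership in $N$ can be tested on quadratic divisors.

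A normal $p$ is a left comb. Apply $(\dagger)$ with $*=1$ and with the other leaves as singleton blocks. It shows that the labellings $c$ with $(p,c)\in N$ evaluate bijectively to the basis of $C$ in that arity. Hence $N$ is a basis of $C\otimes P$.

Now take $(p,c)\notin N$. If $p$ is not normal, it is a combination of smaller normal monomials $p'$. Then $(p,c)$ is a combination of elements $(p',c')\in N$, all smaller than $(p,c)$. If $p$ is normal, replace every label above the lowest $\vdash$ by $\vdash$. This gives a smaller element of $N$ with the same value.

So every normal monomial lies in $N$. Both sets are bases, so they coincide. The Gröbner basis is therefore quadratic, and its normal monomials are left combs. ∎

For the reverse path-lexicographic order, the normal monomials of $\mathrm{Com}$ are $(\cdots((x_1x_2)x_3)\cdots)x_r$. Apply the construction $n$ times with $C=\mathrm{Perm}$. Index the shuffle generators of $\mathrm{Perm}^{\otimes n}$, and their duals, by the set $A\subseteq\{1,\dots,n\}$ of tensor factors equal to $\vdash$.

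**Corollary 5.3.** *For every $n$, the operad $\mathrm{Perm}^{\otimes n}$ has a quadratic Gröbner basis with normal monomials*
$$(\cdots((x_1\circ_{A_1}x_2)\circ_{A_2}x_3)\cdots)\circ_{A_{r-1}}x_r,\qquad A_1\supseteq\dots\supseteq A_{r-1}.$$
*Its dual $\mathrm{DSu}^n(\mathrm{Lie})$ has a quadratic Gröbner basis of $3^n$ elements, with leading monomials $(x_1\circ_Ax_2)\circ_{A'}x_3$ for $A\supseteq A'$.*

**Remark 5.4.** The hypothesis $b\notin bS$ in Theorem A(5) cannot be omitted. Let $L$ be the operad with one product and the relation $x(yz)=0$. The element $(x_1x_2)*$ is indecomposable of weight two in $\partial L$, so $\partial L$ is not Koszul. Now mark each operation of $L$ by its leftmost input. The root algebra $R$ is free. The induced marking of $\mathrm{Perm}\otimes L$ has root algebra $\partial\mathrm{Perm}\otimes R$, so $\mathrm{Perm}\otimes L$ is Koszul by Lemma 5.2 and Theorem 2.1. We do not decide whether Koszulity of $\mathrm{Di}_{[\gamma]}(P)$ for $\gamma\ge2$ forces $\partial P$ to be Koszul.

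## 6. Proof of Theorem C

An extended diassociative semigroup is a set $\Omega$ with four products $\leftarrow,\rightarrow,\triangleleft,\triangleright$ satisfying the axioms of [F1, Definitions 1 and 2]. Its nonsymmetric operad has the relations
$$\begin{aligned}
(x\prec_\alpha y)\prec_\beta z&=x\prec_{\alpha\leftarrow\beta}(y\prec_{\alpha\triangleleft\beta}z)+x\prec_{\alpha\rightarrow\beta}(y\succ_{\alpha\triangleright\beta}z),\\
(x\succ_\alpha y)\prec_\beta z&=x\succ_\alpha(y\prec_\beta z),\\
x\succ_\alpha(y\succ_\beta z)&=(x\succ_{\alpha\triangleright\beta}y)\succ_{\alpha\rightarrow\beta}z+(x\prec_{\alpha\triangleleft\beta}y)\succ_{\alpha\leftarrow\beta}z .
\end{aligned}$$
We use only one consequence of the axioms. By [F1, Proposition 15], the free algebra on one generator has a basis of plane binary trees with internal edges labelled by $\Omega$. So the operad has dimension $\omega^{n-1}\mathrm{Cat}(n)$ in arity $n$, where $\omega=|\Omega|$.

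Mark the left input of each $\prec_\alpha$ and the right input of each $\succ_\alpha$. The *depth* of a leaf in a monomial is the number of unmarked inputs on its path to the output. Depth vectors compose by
$$d\circ_i d'=(d_1,\dots,d_{i-1},\,d_i+d'_1,\dots,d_i+d'_m,\,d_{i+1},\dots).$$
This is strictly increasing in both arguments for the lexicographic order.

Declare a monomial larger when its depth vector is lexicographically smaller. Break ties path-lexicographically, so that left-nested quadratic monomials exceed right-nested ones. This is an admissible order, of the word-operad type introduced in [D].

The depth vectors in the three relations are as follows.

| Relation | Left side | Right side |
|---|---|---|
| first | $(0,1,1)$ | $(0,1,2)$, $(0,2,1)$ |
| second | $(1,0,1)$ | $(1,0,1)$ |
| third | $(1,1,0)$ | $(2,1,0)$, $(1,2,0)$ |

Each left side is therefore the leading monomial. The monomials that avoid all left sides span the operad. They have the forms
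$$x,\qquad x\prec_\beta T',\qquad T\succ_\alpha x,\qquad T\succ_\alpha(x\prec_\beta T'),$$
where $x$ is a leaf and $T,T'$ are again such monomials.

Their generating series satisfies $g=t(1+\omega g)^2$. There are thus $\omega^{n-1}\mathrm{Cat}(n)$ of them in arity $n$, so they form a basis. The defining relations are a Gröbner basis, and the operad is Koszul. ∎

The arXiv version of [F1] leaves five two-element cases undecided, and Theorem C settles them. That version also lists thirteen two-element cases as non-Koszul, on the basis of a proposed necessary condition. Theorem C shows that the condition is not necessary.

The reverse of the order above also extends Giraudo's PBW basis. Replace $\prec,\succ$ by $\dashv,\vdash$. The left sides of (4.1) are then the leading monomials. The monomials avoiding them are Giraudo's hook trees, which correspond bijectively to words with exactly one letter $e$. Hook trees therefore form a PBW basis of $\mathrm{Di}_S(\mathrm{As})$ for every finite semigroup $S$.
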